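\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\R}{\mathbb{R}}

\title{Locally Connected Curves Are Reconstructible from Their Symmetric Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuum is a compact connected metric space, and a curve is a continuum of dimension one. The $n$-th symmetric product, $F_n(X)$, of a continuum $X$ is the space of its nonempty subsets with at most $n$ points. Let $X$ be a locally connected curve and let $Y$ be any continuum. We prove that if $F_n(X)$ is homeomorphic to $F_n(Y)$, then $X$ is homeomorphic to $Y$. This covers all dendrites, the Sierpi\'nski carpet and the Menger curve. For $n\ge 2$, every homeomorphism of $F_n(X)$ is induced by a homeomorphism of $X$ if and only if $X$ has no free arc. For $n\ge 4$, we also reconstruct every curve in which the union of the arcs is dense, and so every arcwise connected curve.
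\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a metric space and let $n$ be a positive integer. The \emph{$n$-th symmetric product} of $X$ is the set of nonempty subsets of $X$ with at most $n$ points, equipped with the Hausdorff metric. We write $F_n(X)$ for this space. One may picture its points as placements of $n$ identical tokens on $X$, where the tokens move continuously and are allowed to merge and to separate again. Symmetric products were introduced in 1931 by Borsuk and Ulam~\cite{BU}.

Suppose that $X$ is a continuum and that we know $F_n(X)$ only as a topological space.
\begin{itemize}
\item \emph{Is $X$ determined up to homeomorphism?}
\item \emph{Does every homeomorphism of $F_n(X)$ come from a homeomorphism of $X$?}
\end{itemize}
If every continuum $Y$ with $F_n(Y)\simeq F_n(X)$ is homeomorphic to $X$, then $X$ is said to have \emph{unique hyperspace $F_n(X)$}. The subspace $F_1(X)$ is a copy of $X$, but it need not be recognizable. For instance, the third symmetric product of a circle is a $3$-sphere~\cite{Bott}.

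The first question has been answered for a growing list of continua.
\begin{enumerate}
\item In 2006, Casta\~neda and Illanes~\cite{CI} proved uniqueness for finite graphs.

\item Dendrites whose set of endpoints is closed were studied by Illanes~\cite{I02} in 2002. Their case was completed in 2009 by the work of Acosta, Hern\'andez-Guti\'errez and Mart\'inez-de-la-Vega~\cite{AHM}, and of Herrera-Carrasco, L\'opez and Mac\'ias-Romero~\cite{HLM09}.

\item In 2013, Hern\'andez-Guti\'errez and Mart\'inez-de-la-Vega~\cite{HM} proved uniqueness for $n\ge4$ and \emph{wired} continua. These are the continua with a dense union of intervals and circles, each of which is a component of an open set.

\item A continuum is \emph{almost meshed} if the points that have a finite graph as a neighborhood are dense. Between 2012 and 2019 the following was established in three papers.
\end{enumerate}

\begin{theorem}[\cite{HLM16} for $n=2$, \cite{CHM} for $n=3$, \cite{HMV} for $n\ge4$]\label{thm:meshed}
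Every almost meshed locally connected continuum $X$ has unique hyperspace $F_n(X)$.
\end{theorem}

All of these results need a dense part of $X$ that looks like a line. None applies to a dendrite that branches everywhere, to the Sierpi\'nski gasket or carpet, or to the Menger curve. To the best of our knowledge the problem has remained open for these spaces, and in particular for the class of all dendrites; see~\cite{I12} for a survey. In this paper we solve it for all locally connected curves.

Our method comes from graph theory. The $k$-token graph of a graph $G$ records the ways of sliding $k$ tokens along the edges of $G$~\cite{token}. Fabila-Monroy and Trujillo-Negrete~\cite{FT} reconstructed every connected ($C_4$,diamond)-free graph from its token graph; for two tokens, Luo and Hu~\cite{LH} recently presented a proof for all graphs. The key idea of~\cite{FT} is that the Cartesian products inside a token graph can be recognized without labels, and that they come from tokens moving independently. Squares are chained into \emph{ladders}, along which one can keep track of a move. We carry out this plan with products of stars in place of squares, and with continuous ladders. The exchange of two tokens on a star then tells us where tokens collide.

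We also use ideas from other places. Homeomorphisms between products of curves are known to respect the factors in several cases, such as that of Menger curves~\cite{KKT}; see also~\cite{Cauty,Pat}. Describing an embedded cell as the support of a homology class, and then intersecting flats, is a technique of Kleiner and Leeb~\cite{KL}. Related results on manifolds in products of curves appear in~\cite{KKS}. The treatment of free points in Lemma~\ref{lem:singletons} follows~\cite{CI,HM}.

\subsection{Notation}

We write $X\simeq Y$ if $X$ and $Y$ are homeomorphic, and $\Homeo(X)$ for the homeomorphism group of $X$. A \emph{dendrite} is a locally connected continuum with no simple closed curve. A \emph{star} is a union of finitely many arcs, at least two, that share an endpoint and are otherwise disjoint. The arcs are its \emph{legs} and the common endpoint is its \emph{center}. A \emph{tripod} is a star with three legs.

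A point of $X$ is a \emph{branch point} if it is the center of a tripod in $X$. It is \emph{free} if it has an open neighborhood homeomorphic to $\R$; an arc in such a neighborhood is a \emph{free arc}. A branch point is never free. We let $\Omega(X)$ be the complement of the closure of the set of free points.

The subsets of $X$ with exactly $n$ points are called \emph{configurations}, and their points are called \emph{tokens}. They form an open subset $\Conf_n(X)$ of $F_n(X)$. For pairwise disjoint open sets $U_1,\dots,U_m$, let
\[\langle U_1,\dots,U_m\rangle:=\{A\in F_n(X): A\subset U_1\cup\dots\cup U_m \text{ and } A\cap U_i\neq\emptyset\text{ for all } i\}.\]
These sets form a base of $F_n(X)$. When $m=n$ we call this set a \emph{box} with \emph{sides} $U_i$, and identify it with $U_1\times\dots\times U_n$. Two sets \emph{agree near} a point if they have the same intersection with some neighborhood of that point.

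We use the following classical facts~\cite{HW,Nadler,CN}.
\begin{itemize}
\item[(F1)] If $Z$ is a compact metric space with $\dim Z\le m$, then every map from a closed subset of $Z$ to the $m$-sphere extends to $Z$. In particular, if $\dim Z\le1$, then $Z$ retracts onto each of its simple closed curves.
\item[(F2)] If $K$ is a nonempty compact metric space, then $\dim(K\times[0,1])=\dim K+1$.
\item[(F3)] Every map $f$ between compact metric spaces factors as $g\circ m$, where $m$ maps onto a compact metric space $D$ with connected fibers, and $g$ has totally disconnected fibers. The dimension of $D$ is at most that of the target of $f$.
\item[(F4)] If $\gamma$ is a path in $F_n(X)$, then $\bigcup_t\gamma(t)$ is compact and locally connected, and each of its components meets $\gamma(0)$.
\end{itemize}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $X$ be a locally connected curve, let $Y$ be a continuum, and let $n\ge1$. If $F_n(X)\simeq F_n(Y)$, then $X\simeq Y$.
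\end{theorem}

A homeomorphism $f:X\to Y$ \emph{induces} the homeomorphism $A\mapsto f(A)$ from $F_n(X)$ to $F_n(Y)$. We say that $F_n(X)$ is \emph{uniquely reconstructible} if, for every continuum $Y$, every homeomorphism from $F_n(X)$ to $F_n(Y)$ is induced. Our next result answers the second question.

\begin{theorem}\label{thm:unique}
Let $X$ be a locally connected curve and let $n\ge2$. Then $F_n(X)$ is uniquely reconstructible if and only if $X$ has no free arc. In that case $\Homeo(F_n(X))$ and $\Homeo(X)$ are isomorphic.
\end{theorem}

With four or more tokens we do not need local connectedness.

\begin{theorem}\label{thm:arcs}
Let $X$ be a curve in which the union of the arcs is dense, let $Y$ be a continuum, and let $n\ge4$. Then every homeomorphism from $F_n(X)$ to $F_n(Y)$ maps $F_1(X)$ onto $F_1(Y)$. In particular, $X$ has unique hyperspace $F_n(X)$.
\end{theorem}

Theorem~\ref{thm:arcs} applies to every wired curve and to every arcwise connected curve, and thus to all dendroids.

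\subsection*{Roadmap}

Section~\ref{sec:curves} shows that $Y$ must be a curve and collects some elementary facts. Section~\ref{sec:stars} describes how a product of stars can be embedded in a box. In Section~\ref{sec:ladders} we deduce that a homeomorphism sends certain moves of a single token to moves of a single token. Theorems~\ref{thm:main}, \ref{thm:unique} and~\ref{thm:arcs} are proved in Sections~\ref{sec:rec}, \ref{sec:unique} and~\ref{sec:general}, respectively. From now on $n\ge2$, since Theorem~\ref{thm:main} is trivial for $n=1$.

\section{Symmetric Products of Curves}\label{sec:curves}

If $X$ is a curve, then $F_m(X)$ is a countable union of products of at most $m$ compact subsets of $X$. By the sum theorem, $\dim F_m(X)\le m$.

\begin{lemma}\label{lem:curve}
Let $X$ be a curve that contains an arc, and let $Y$ be a continuum with $F_n(Y)\simeq F_n(X)$. Then $Y$ is a curve that contains an arc. If $X$ is locally connected, then so is $Y$.
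\end{lemma}
\begin{proof}
There is a nonconstant path in $F_n(Y)$, so $Y$ contains an arc by (F4). Suppose that $\dim Y\ge2$. By the sum theorem there is a point $y$ all of whose closed neighborhoods have dimension at least $2$. Choose $n-1$ disjoint arcs that miss $y$, and a closed neighborhood $K$ of $y$ that misses these arcs. Then $K\times[0,1]^{n-1}$ embeds in $F_n(Y)$. By (F2) this contradicts $\dim F_n(X)\le n$.

If $X$ is locally connected, then so is $F_n(X)$, being a quotient of $X^n$. Thus every box of $F_n(Y)$ is locally connected, and so are its sides. Every point of $Y$ lies in a side of a box.
\end{proof}

We call a metric space \emph{admissible} if it is locally arcwise connected, it has no isolated points, and its compact subsets have dimension at most one. Locally connected curves are admissible, and so are open subsets of admissible spaces. In an admissible space $X$, connected open sets are arcwise connected, every point is an endpoint of arbitrarily short arcs, and $\Conf_m(X)$ is dense in $F_m(X)$.

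\begin{lemma}\label{lem:basic}
Let $U$ be a nonempty connected open subset of an admissible space $X$.
\begin{enumerate}
\item[$(1)$] For any two arcs in $U$, some arc in $U$ shares a subarc with each of them.
\item[$(2)$] $\Conf_2(U)$ is connected.
\item[$(3)$] If $U\subset\Omega(X)$, then $U$ contains a tripod. Hence the branch points are dense in $\Omega(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(1)$, pass to disjoint subarcs $\alpha$ and $\beta$. Join them by an arc that meets $\alpha\cup\beta$ only at its endpoints, and prolong it along $\alpha$ and along $\beta$.

For $(2)$, any two members of $\Conf_2(U)$ are sets of vertices of some finite tree in $U$. One can be slid to the other, since the token graphs of a connected graph are connected~\cite{token}.

For $(3)$, let $x$ be an interior point of an arc $\alpha\subset U$. Let $V\subset U$ be a connected open neighborhood of $x$ that misses the endpoints of $\alpha$. As $x$ is not free, there is a point $y\in V\setminus\alpha$. Follow an arc in $V$ from $y$ towards $x$ until it first meets $\alpha$. Together with $\alpha$, this gives a tripod.
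\end{proof}

\section{Products of Stars}\label{sec:stars}

Let $P:=S_1\times\dots\times S_n$, where $S_i$ is a star with center $z_i$. We call $z:=(z_1,\dots,z_n)$ the \emph{center} of $P$. A \emph{face} of $P$ is a product whose $i$-th factor is either $\{z_i\}$ or a leg of $S_i$. The faces of dimension $n$ are the \emph{orthants}. The faces of dimension one are the \emph{axes}, and the \emph{direction} of an axis is the coordinate that varies along it.

A \emph{flat} of $P$ is a product whose $i$-th factor is the union of two legs of $S_i$. It is an $n$-cell with $z$ in its interior. We say that $P$ is \emph{thick} if every $S_i$ has at least three legs. In a thick product every face is an intersection of flats.

We show that, near the image of the center, an embedding of $P$ in a box sends flats to unions of orthants. We first reduce to products of dendrites.

\begin{lemma}\label{lem:factor}
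Every map from $P$ to an admissible space factors through a dendrite.
\end{lemma}
\begin{proof}
Factor the map onto its image as $g\circ m$ by (F3). Then $D:=m(P)$ is a locally connected continuum of dimension at most one. Suppose that $D$ contains a simple closed curve $C$, and let $r:D\to C$ be a retraction. Since $P$ is contractible, $r\circ m$ lifts to the universal cover $\R$ of $C$. The lift is constant on the fibers of $m$, because they are connected. Therefore $r$ lifts to $\R$. This is impossible, as $r$ is the identity on $C$.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $D:=D_1\times\dots\times D_n$ be a product of dendrites, and let $z$ be an interior point of an $n$-cell $E\subset D$. Then there are finite trees $T_i\subset D_i$, with $z_i$ a vertex of $T_i$, such that $E$ agrees near $z$ with a union of $n$-cubes of the complex $T_1\times\dots\times T_n$.
\end{lemma}
\begin{proof}
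We use singular homology with coefficients in $\mathbb{Z}_2$. We first show the following.

\begin{quote}
$(\ast)$ \emph{Let $C\subset D$ be compact, and let $p\in C$ have an open neighborhood in $C$ homeomorphic to $\R^n$. If a chain $c$ represents the generator of $H_n(C,C\setminus\{p\})$, then $c$ is nonzero in $H_n(D,D\setminus\{p\})$.}
\end{quote}
Otherwise, there is a chain $c'$ carried by a compact set $C'\subset D\setminus\{p\}$ such that $c+c'$ is a boundary in $D$. Choose an open $n$-ball around $p$ in $C$ that misses $C'$. Collapsing the complement of this ball gives a map from $C\cup C'$ to the $n$-sphere, which sends the cycle $c+c'$ to the fundamental class. Since $\dim D\le n$, this map extends to $D$ by (F1). So it sends $c+c'$ to zero, a contradiction. This proves $(\ast)$.

No $D_i$ is a point, since $D$ contains an $n$-cell. Choose closed neighborhoods $N_i\neq D_i$ of the $z_i$ such that $N:=N_1\times\dots\times N_n$ misses $\partial E$. The sets $D_i\setminus N_i$ are open, and $H_0(D_i,D_i\setminus N_i)=0$. The K\"unneth formula gives
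\[H_n(D,D\setminus N)=\bigotimes_{i=1}^n H_1(D_i,D_i\setminus N_i).\]
As $D_i$ is contractible, the $i$-th factor is spanned by the arcs with both endpoints outside $N_i$. Hence the class $\xi\in H_n(D,D\setminus N)$ of $(E,\partial E)$ is a finite sum of products of such arcs.

Let $T_i$ be a finite tree that contains the arcs used in the $i$-th coordinate, and has their endpoints and $z_i$ among its vertices. Then $\xi$ is represented by a cellular $n$-chain of $T_1\times\dots\times T_n$. Let $K$ be the union of the $n$-cubes of this chain.

For $p$ in the interior of $N$, let $\xi_p$ be the image of $\xi$ in $H_n(D,D\setminus\{p\})$. If $p\notin E$ or $p\notin K$, then $\xi_p=0$. If $p\in E$, then $\xi_p\ne0$ by $(\ast)$, so $p\in K$. If $p$ lies in an open $n$-cube of $K$, then $\xi_p\neq0$ by $(\ast)$, so $p\in E$. The open $n$-cubes are dense in $K$ and $E$ is closed. Therefore $E$ and $K$ agree on the interior of $N$.
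\end{proof}

\begin{prop}\label{prop:stars}
Let $V=V_1\times\dots\times V_n$ be a box over an admissible space. Let $f:P\to V$ be an embedding, and let $w:=f(z)$. Then there is a product of stars $P'=S_1'\times\dots\times S_n'$, with $S'_i\subset V_i$ and with center $w$, such that the following holds for every flat $E$ of $P$.
\begin{itemize}
\item[(a)] $f(E)$ agrees near $w$ with a union $K_E$ of orthants of $P'$.
\item[(b)] For every orthant of $K_E$ and every $i$, there is another orthant of $K_E$ that differs from it only in the $i$-th factor.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:factor}, the $i$-th coordinate of $f$ equals $g_i\circ m_i$, where $m_i$ maps $P$ to a dendrite $D_i$. Let $m:=(m_1,\dots,m_n)$ and $g:=g_1\times\dots\times g_n$. Since $f=g\circ m$ is injective, $m$ is an embedding and $g$ is injective on $m(P)$.

Apply Lemma~\ref{lem:cell} at $m(z)$ to each of the finitely many cells $m(E)$. After enlarging and subdividing the trees, we may use the same trees $T_i$ for all of them. Each $m(E)$ then agrees near $m(z)$ with a union $\widetilde K_E$ of $n$-cubes that have $m(z)$ as a vertex. Shorten the edges at each $m_i(z)$ so that $\widetilde K_E\subset m(E)$ for all $E$.

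Each $(n-1)$-face through $m(z)$ of a cube of $\widetilde K_E$ lies in a second cube of $\widetilde K_E$. Otherwise some points arbitrarily close to $m(z)$ would have half-space neighborhoods in $m(E)$, whereas $m(z)$ is an interior point of this cell. Thus the edges that occur as $i$-th factors of cubes of the $\widetilde K_E$ form a star $\widetilde S_i$, and (b) holds in $\widetilde S_1\times\dots\times\widetilde S_n$.

Every axis of this product lies in $m(P)$. Hence $g_i$ is injective on $\widetilde S_i$. Let $S_i':=g_i(\widetilde S_i)$ and $K_E:=g(\widetilde K_E)$. Then (b) holds. Since $g$ maps $m(E)$ homeomorphically onto $f(E)$, so does (a).
\end{proof}

The legs of $P'$ may be shortened as much as we wish. Intersecting the sets $K_E$ gives the following.

\begin{obs}\label{obs:faces}
In the setting of Proposition~\ref{prop:stars}, let $F$ be an intersection of flats of $P$.
\begin{enumerate}
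\item[$(1)$] $f(F)$ agrees near $w$ with a union $K$ of faces of $P'$.
\item[$(2)$] Suppose that $S_j'$ has only two legs. If we take a face contained in $K$ and replace its $j$-th factor by either leg of $S_j'$, then the new face is also contained in $K$.
\end{enumerate}
\end{obs}
\begin{proof}
Let $K$ be the intersection of the $K_E$ with $E\supset F$. This gives $(1)$. A face contained in $K$ lies in an orthant of each of these $K_E$. By (b), both choices of $j$-th factor for that orthant occur in $K_E$. This gives $(2)$.
\end{proof}

\section{Tracks and Ladders}\label{sec:ladders}

Throughout this section let:
\begin{itemize}
\item $X$ and $Y$ be admissible spaces; and
\item $h$ be a homeomorphism from an open subset of $\Conf_n(X)$ to an open subset of $\Conf_n(Y)$.
\end{itemize}

\subsection{Tracks}

A \emph{track} is a set of the form $\{A\cup\{x\}:x\in\alpha\}$, where $A$ is a set of $n-1$ branch points and $\alpha$ is an arc disjoint from $A$. Thus one token moves while the others wait at branch points. We call $A$ the \emph{base} of the track. It is the intersection of all the members of the track, so two tracks that share a subarc have the same base.

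\begin{theorem}\label{thm:tracks}
The image of every track contained in the domain of $h$ is a track.
\end{theorem}
\begin{proof}
Let $z$ be an interior point of the given track, and let $w:=h(z)$. It suffices to show that the image agrees with a track near $w$. Indeed, the base of this local track is then locally constant, and hence equal to a single set $B$ along the whole interior. By continuity, the images of the two endpoints also contain $B$.

Work in boxes around $z$ and $w$, numbered so that the moving token of $z$ is the $n$-th. Choose a small product of stars $P$ with center $z$ as follows. Its first $n-1$ factors are tripods, and its last factor is a subarc of $\alpha$, regarded as a star with two legs. The intersection $L$ of all the flats of $P$ is a subarc of the track. It is the union of the two axes of direction $n$.

Let $P'$ be given by Proposition~\ref{prop:stars} for $h|_P$. The set $h(L)$ is an arc with $w$ in its interior. By Observation~\ref{obs:faces}$(1)$, it agrees near $w$ with the union of two axes $e_1$ and $e_2$ of $P'$. It contains no piece of a $2$-dimensional face, so Observation~\ref{obs:faces}$(2)$ gives:

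\begin{quote}
$(\dagger)$ \emph{If $e_1$ or $e_2$ has direction $i$, then $S_j'$ has at least three legs for every $j\ne i$.}
\end{quote}
If $e_1$ and $e_2$ have the same direction, then $e_1\cup e_2$ is a track by $(\dagger)$, and we are done.

Suppose for a contradiction that their directions differ. By $(\dagger)$, $P'$ is thick. Shorten its legs and apply Proposition~\ref{prop:stars} to $h^{-1}|_{P'}$. We obtain a product of stars $P''$ with center $z$. The set $\{w\}$ is an intersection of flats of $P'$, and its preimage is a single point. By Observation~\ref{obs:faces}$(2)$, $P''$ is also thick.

Let $Q$ be the $2$-dimensional face of $P'$ spanned by $e_1$ and $e_2$. It is an intersection of flats, so $h^{-1}(Q)$ agrees near $z$ with a union of faces of $P''$. One of these faces has dimension $2$. Its two axes have different directions, so one of them, $d$, has direction different from $n$.

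Now shorten the legs of $P''$ and apply Proposition~\ref{prop:stars} to $h|_{P''}$. The axis $d$ is an intersection of flats, and $h(d)$ is an arc with endpoint $w$. Thus $h(d)$ agrees near $w$ with an axis of some product of stars centered at $w$. That is, only one coordinate varies along an initial part of $h(d)$. An initial part of $h(d)$ also lies in $Q$, and therefore in $e_1$ or $e_2$. Hence an initial part of $d$ lies in $L$. This contradicts the choice of its direction.
\end{proof}

\subsection{Ladders}

Let $U=U_1\times\dots\times U_n$ be a box. A \emph{rung} of direction $i$ is a set in which the $i$-th token runs over an arc $\alpha\subset U_i$ and the other tokens are fixed. Varying the fixed tokens continuously, while keeping $\alpha$, produces a \emph{ladder} of rungs. In a token graph, the rungs of a ladder all represent the same move~\cite{FT}. The following lemma is our version of that fact.

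\begin{lemma}\label{lem:ladder}
Let $U$ be a box whose sides are connected subsets of $\Omega(X)$. Suppose that $h$ maps $U$ into a box, and let $h_1,\dots,h_n$ be its coordinates. Then there is a permutation $\sigma$ such that $h_{\sigma(i)}$ is an injective function of the $i$-th token alone.
\end{lemma}
\begin{proof}
Fix $i$ and an arc $\alpha\subset U_i$. The rungs over $\alpha$ are indexed by the connected space $\prod_{l\ne i}U_l$. For each $j$, the rungs on which $h_j$ is nonconstant form an open set. By Lemma~\ref{lem:basic}$(3)$, a dense set of rungs are tracks. By Theorem~\ref{thm:tracks}, only one $h_j$ is nonconstant on each track. So these $n$ open sets are pairwise disjoint. They cover all the rungs, because $h$ is injective. By connectedness, one index $j$ serves for all the rungs over $\alpha$, and $h_j$ is injective on each of them.

Two arcs that share a subarc therefore have the same index. By Lemma~\ref{lem:basic}$(1)$, the index depends only on $i$; call it $\sigma(i)$. As $U_i$ is arcwise connected, $h_j$ does not depend on the $i$-th token when $j\ne\sigma(i)$. No $h_j$ is constant on $U$, since $h$ is open. Thus $\sigma$ is onto, and so it is a permutation.
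\end{proof}

\begin{cor}\label{cor:exchange}
Let $W$ be an open subset of $\Conf_n(\Omega(X))$ that $h$ maps into a box. Then along every loop in $W$, each token returns to its own starting point.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:ladder}, small moves of a given token of a configuration in $W$ change exactly one coordinate $h_j$. Label this token with $j$. Distinct tokens receive distinct labels, and the labels do not change along paths in $W$.
\end{proof}

\section{Reconstructing $X$}\label{sec:rec}

Throughout this section $X$ and $Y$ are admissible, and $h:F_n(X)\to F_n(Y)$ is a homeomorphism. Our strategy is to park $n-1$ tokens at branch points of $\Omega(X)$ and to let the last token travel over $X$. Its counterpart in $Y$ will trace the homeomorphism that we are looking for. To apply Theorem~\ref{thm:tracks}, we must first rule out collisions in $Y$.

\subsection{Recognizing collisions}

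Let
\[G(X):=\{A\in\Conf_n(X):|A\cap\Omega(X)|\ge n-1\},\qquad \widehat G(X):=G(X)\cup F_{n-1}(\Omega(X)).\]
Both sets are open in $F_n(X)$. By Lemma~\ref{lem:basic}$(3)$, the configurations with at least $n-1$ branch points are dense in $\widehat G(X)$.

Let $R(X)$ be the open set of configurations with at least two free tokens. We have that
\begin{equation}\label{eq:closure}
\widehat G(X)=F_n(X)\setminus\overline{R(X)}.
\end{equation}
Indeed, $\widehat G(X)$ is open and disjoint from $R(X)$. A set outside $\widehat G(X)$ either has $n$ points, two of which are limits of free points, or has fewer than $n$ points, one of which is a limit of free points. In both cases it is a limit of members of $R(X)$.

\begin{prop}\label{prop:strata}
$h(G(X))=G(Y)$ and $h(F_{n-1}(\Omega(X)))=F_{n-1}(\Omega(Y))$.
\end{prop}
\begin{proof}
Suppose that $O:=\widehat G(X)\cap h^{-1}(R(Y))$ is nonempty. As $O$ is open, it contains a configuration with $n-1$ branch points, and hence a track. By Theorem~\ref{thm:tracks}, applied to $h$ on $O\cap\Conf_n(X)$, the set $R(Y)$ contains a track. But a member of a track has at most one free token. So the open set $h(\widehat G(X))$ misses $R(Y)$, and also its closure. By (\ref{eq:closure}) and symmetry, $h(\widehat G(X))=\widehat G(Y)$.

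It remains to show that $h(G(X))\subset G(Y)$; the rest follows by symmetry. Suppose not. Then there is a box $U\subset G(X)$ such that $h(U)$ meets $F_{n-1}(\Omega(Y))$. Since $h(U)$ is open, it contains a set $\langle Q_1,\dots,Q_{n-1}\rangle$, where the $Q_j$ are disjoint nonempty connected open subsets of $\Omega(Y)$. Let $W$ be the set of configurations in $\langle Q_1,\dots,Q_{n-1}\rangle$.

By Lemma~\ref{lem:basic}$(3)$, $Q_1$ contains a tripod. Place tokens on two of its legs, and one token in each of the other $Q_j$. Move the first token to the empty leg, then the second token to the original position of the first, and finally the first token to the original position of the second. This is a loop in $W$ that exchanges two tokens. However, $h^{-1}$ maps $W$ into the box $U$. This contradicts Corollary~\ref{cor:exchange}.
\end{proof}

\subsection{Constructing a homeomorphism from $X$ to $Y$}

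\begin{lemma}\label{lem:leaf}
Suppose that $X$ is connected, and let $A\subset\Omega(X)$ be a set of $n-1$ branch points. Then $B:=h(A)$ is a set of $n-1$ branch points in $\Omega(Y)$. Moreover, there is a continuous map $\varphi:X\setminus A\to Y\setminus B$ such that
\[h(A\cup\{x\})=B\cup\{\varphi(x)\}\qquad\text{for all }x\in X\setminus A.\]
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:strata}, $B\in F_{n-1}(\Omega(Y))$, and $h(A\cup\{x\})$ is a configuration for every $x\notin A$. Let $C$ be a component of $X\setminus A$. Every arc in $C$ defines a track with base $A$, whose image is a track by Theorem~\ref{thm:tracks}. By Lemma~\ref{lem:basic}$(1)$, all these images have the same base $B_C$. Thus $B_C\subset h(A\cup\{x\})$ for all $x\in C$.

Since $X$ is connected, the closure of $C$ contains a point of $A$. Letting $x$ tend to this point we get $B_C\subset B$. As $|B_C|=n-1$, we have $B_C=B$ for every $C$. Let $\varphi(x)$ be the only point of $h(A\cup\{x\})\setminus B$; it depends continuously on $x$.
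\end{proof}

\begin{theorem}\label{thm:wild}
If $X$ and $Y$ are connected and $\Omega(X)\neq\emptyset$, then $X\simeq Y$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}$(3)$ there is a set $A$ as in Lemma~\ref{lem:leaf}. Applying that lemma to $h$ and $A$, and to $h^{-1}$ and $B$, we see that $\varphi:X\setminus A\to Y\setminus B$ is a homeomorphism. We show that it extends continuously to $A$.

Choose disjoint open neighborhoods $V_b$ of the points $b\in B$. Choose disjoint connected open neighborhoods $U_a\subset\Omega(X)$ of the points $a\in A$, such that $h$ maps $\langle U_a:a\in A\rangle$ into $\langle V_b:b\in B\rangle$. Fix $a\in A$. Let $\Sigma$ be the set of configurations with two tokens in $U_a$ and one token in every other $U_{a'}$. By Lemma~\ref{lem:basic}$(2)$, $\Sigma$ is connected.

By Proposition~\ref{prop:strata}, each member of $h(\Sigma)$ has $n$ points. So it has two tokens in exactly one $V_b$. This $b$ is locally constant on $h(\Sigma)$, and hence constant. For $x\in U_a\setminus\{a\}$ we have $A\cup\{x\}\in\Sigma$, and therefore $\varphi(x)\in V_b$. As the $V_b$ may be taken arbitrarily small, $\varphi(x)$ tends to $b$ when $x$ tends to $a$.

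Thus $\varphi$ extends to a continuous map from $X$ to $Y$. In the same way $\varphi^{-1}$ extends to a continuous map from $Y$ to $X$. Since $X\setminus A$ and $Y\setminus B$ are dense, the two extensions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:curve}, $Y$ is a locally connected curve. If $\Omega(X)\ne\emptyset$, we use Theorem~\ref{thm:wild}. Otherwise the free points are dense in $X$. Then $X$ is almost meshed, and we use Theorem~\ref{thm:meshed}.
\end{proof}

\section{When $F_n(X)$ Is Uniquely Reconstructible}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose that $X$ has a free arc. Then $\Conf_n(X)$ contains an open set homeomorphic to $\R^n$. Take a nontrivial homeomorphism of this set with compact support, and extend it by the identity to $F_n(X)$. The result fixes every singleton but is not the identity, so it is not induced.

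Suppose now that $X$ has no free arc, so that $\Omega(X)=X$. Let $h:F_n(X)\to F_n(Y)$ be a homeomorphism. We show by induction on $n\ge1$ that $h$ is induced. This is clear for $n=1$, so let $n\ge2$. By Lemma~\ref{lem:curve}, $Y$ is a locally connected curve. By Proposition~\ref{prop:strata}, $\widehat G(Y)=F_n(Y)$, and so $\Omega(Y)=Y$. The same proposition then gives $h(F_{n-1}(X))=F_{n-1}(Y)$. By induction, the restriction of $h$ to $F_{n-1}(X)$ is induced by a homeomorphism $f:X\to Y$.

Let $A$ be a set of $n$ branch points. By Lemma~\ref{lem:leaf}, for every $x\in A$ we have
\[f(A\setminus\{x\})=h(A\setminus\{x\})\subset h(A).\]
Since $n\ge2$, this gives $f(A)\subset h(A)$, and so $f(A)=h(A)$. Such sets $A$ are dense in $F_n(X)$. Therefore $f$ induces $h$.

Finally, distinct homeomorphisms of $X$ induce distinct homeomorphisms of $F_n(X)$. Taking $Y=X$ gives the statement about groups.
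\end{proof}

The Menger curve has no free arc, and its homeomorphism group is transitive on the $m$-point subsets for every $m$~\cite{Anderson}. This yields the following.

\begin{cor}
If $X$ is the Menger curve, then $\Homeo(F_n(X))$ has exactly $n$ orbits on $F_n(X)$, namely $\Conf_1(X),\dots,\Conf_n(X)$. \qed
\end{cor}

\section{Curves That Are Not Locally Connected}\label{sec:general}

In this last section $n\ge4$. We first recognize the singletons in admissible spaces. We then turn an arbitrary curve into an admissible space by refining its topology.

\subsection{Recognizing singletons}

A \emph{book} is the product of a tripod and an $(n-1)$-cell. By invariance of domain, a book does not embed in $\R^n$. Call a point of $F_n(X)$ \emph{Euclidean} if it has an open neighborhood homeomorphic to $\R^n$.

\begin{lemma}\label{lem:book}
Let $X$ be admissible, and let $A\in F_n(X)$. If $|A|<n$, or if $A$ contains a branch point, then every neighborhood of $A$ contains a book. In particular, $A$ is not Euclidean.
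\end{lemma}
\begin{proof}
If $|A|=n$ and $A$ contains a branch point, take the product of a small tripod and $n-1$ small arcs.

If $|A|<n$, then every neighborhood of $A$ contains a nonempty set $\langle Q_1,\dots,Q_{n-1}\rangle$. Choose arcs $\alpha_j\subset Q_j$. For $j=1,2,3$, consider the sets with one or two points in $\alpha_j$ and one point in every other $\alpha_l$. Since $F_2(\alpha_j)$ is a triangle that has $F_1(\alpha_j)$ as a side, they form an $n$-cell. Any two of these three cells meet exactly in $\alpha_1\times\dots\times\alpha_{n-1}$, which is a facet of each. So their union contains a book.
\end{proof}

\begin{lemma}\label{lem:singletons}
Let $X$ and $Y$ be admissible, and let $h:F_n(X)\to F_n(Y)$ be a homeomorphism. Then $h(F_1(X))=F_1(Y)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:strata}, $h$ maps $F_{n-1}(\Omega(X))$ onto $F_{n-1}(\Omega(Y))$. The spaces $\Omega(X)$ and $\Omega(Y)$ are admissible and have no free points. Applying the proposition to them repeatedly, we get $h(F_1(\Omega(X)))=F_1(\Omega(Y))$. The union of $\Omega(X)$ and the free points is dense in $X$, and $F_1(Y)$ is closed. By symmetry, it is thus enough to show that $w:=h(\{x\})$ is a singleton when $x$ is free.

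Let $J$ range over the open neighborhoods of $x$ that are homeomorphic to $\R$. The sets $N_J:=h(F_n(J))$ form a base of contractible open neighborhoods of $w$. The set $M_J:=h(\Conf_n(J))$ is connected, is dense in $N_J$, and consists of Euclidean points. By Lemma~\ref{lem:book}, its members are configurations without branch points. We exclude two cases.

\begin{itemize}
\item \emph{Suppose that $2\le|w|\le n-1$.}

Choose disjoint open neighborhoods $V_1,\dots,V_m$ of the points of $w$, and choose $J$ with $N_J\subset\langle V_1,\dots,V_m\rangle$. The number of tokens in $V_1$ is constant on the connected set $M_J$. Among the configurations in $N_J$, those with one token in $V_1$ form a nonempty open set, and so do those with $n-m+1\ge2$ tokens in $V_1$. This contradicts the density of $M_J$.

\item \emph{Suppose that $|w|=n$.}

Choose some $N_{J'}$ contained in a box, and a box $V\subset N_{J'}$ around $w$. A simple closed curve in a side of $V$ would be contractible in $Y$, and hence in a compact set of dimension at most one. By (F1), no side of $V$ contains such a curve.

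Now choose $J$ with $N_J\subset V$, and a box $V'\subset N_J$ around $w$. By Lemma~\ref{lem:book} applied to $\{x\}$, the box $V'$ contains a book. The projections of this book to the sides are dendrites. They cannot all be arcs or points, since a book does not embed in $\R^n$. So some side $V_i'$ contains a tripod; let $v$ be its center.

As $V_i$ has no simple closed curve, the legs of this tripod, with $v$ removed, lie in different components of $V_i\setminus\{v\}$. These components are open. The projection of $M_J$ to $V_i$ is connected and avoids the branch point $v$. It is also dense in $V_i'$, so it meets more than one of these components, a contradiction.\qedhere
\end{itemize}
\end{proof}

\subsection{The arc topology}

For a metric space $Z$, let $Z^a$ be the set $Z$ with the topology generated by the path components of its open sets. This topology is given by a metric: the distance between two points is the infimum of $1$ and of the diameters of the paths that join them. The spaces $Z$ and $Z^a$ have the same paths, and $Z^a$ is locally arcwise connected. Every homeomorphism $Z\to Z'$ is also a homeomorphism $Z^a\to (Z')^a$.

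For a curve $X$, let $X^\ast$ be the union of the arcs of $X$, as a subspace of $X^a$. It is the set of non-isolated points of $X^a$. Compact subsets of $X^a$ embed in $X$, so $X^\ast$ is admissible.

\begin{lemma}\label{lem:arctop}
Let $X$ be a curve. Then $F_n(X^a)=F_n(X)^a$, and $F_n(X^\ast)$ is the closure of the union of the $n$-cells of this space.
\end{lemma}
\begin{proof}
Let $A=\{a_1,\dots,a_m\}\in F_n(X)$. Let $U_1,\dots,U_m$ be disjoint open neighborhoods of these points in $X$, and let $V_i$ be the path component of $a_i$ in $U_i$. Every member of $\langle V_1,\dots,V_m\rangle$ can be joined to $A$ by moving its points in $V_i$ to $a_i$. Conversely, by (F4), a path in $\langle U_1,\dots,U_m\rangle$ that starts at $A$ stays in $\langle V_1,\dots,V_m\rangle$. So the latter set is the path component of $A$ in the former. Hence the two topologies have the same basic neighborhoods at $A$.

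Every member of $\Conf_n(X^\ast)$ lies in a product of $n$ arcs, and these members are dense in $F_n(X^\ast)$. Now let $a$ be an isolated point of $X^a$. The sets that contain $a$ form an open subset of $F_n(X^a)$. Deleting $a$ from them shows that the compact subsets of this open set have dimension at most $n-1$. So it meets no $n$-cell. These open sets cover the complement of $F_n(X^\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
Let $h:F_n(X)\to F_n(Y)$ be a homeomorphism. By Lemma~\ref{lem:curve}, $Y$ is a curve. By Lemma~\ref{lem:arctop}, $h$ restricts to a homeomorphism from $F_n(X^\ast)$ to $F_n(Y^\ast)$. By Lemma~\ref{lem:singletons}, $h(F_1(X^\ast))=F_1(Y^\ast)$.

We return to the original topologies. Since $X^\ast$ is dense in $X$, the set $F_n(X^\ast)$ is dense in $F_n(X)$. Thus $F_n(Y^\ast)$ is dense in $F_n(Y)$, and $Y^\ast$ is dense in $Y$. Taking closures we obtain $h(F_1(X))=F_1(Y)$.
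\end{proof}

The bound $n\ge4$ is needed for the preservation of $F_1(X)$. For the arc, $F_2$ and $F_3$ are cells~\cite{BU}, and they have homeomorphisms that do not preserve the singletons. We do not know whether every arcwise connected curve has unique hyperspace $F_n(X)$ for $n=2$ and $n=3$. Our method also gives no information on curves that contain no arcs.

\end{document}
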